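# Resonance widths of nested acoustic resonators: arbitrary shapes and relative error bounds uniform in the number of layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Kong, Liu and Zhu computed the subwavelength resonances of $N$ concentric spherical shells of density contrast $\delta$, up to an additive error $O(\delta^{3/2})$ with an uncontrolled constant. We treat nested Lipschitz layers of arbitrary shape. We bound the *relative* errors of the frequency and of the width separately, with constants independent of $N$. The bounds remain effective for widths that are exponentially small in $N$, and their dependence on the contrast and the spectral gap is optimal. The key fact is that a width is a zero-free holomorphic function of the complex contrast on a disc of controlled radius.

## 1. Introduction

### Previous results

Consider $N$ nested layers with sound speed $v_r$ in a host with sound speed $v$, and let $\delta\ll1$ be the density ratio. Deng, Kong, Li, Liu and Zhu [6] proved that there are $N$ subwavelength resonances with positive real part. For concentric spherical shells of outer radius $R$, the main theorem of Deng, Kong, Liu and Zhu [7] states that

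$$\omega_i=v_r\sqrt{\delta\lambda_i}-2\pi \mathrm i R^2\frac{\delta v_r^2}{v}\,a_i(1)^2+O(\delta^{3/2}).\tag{1}$$

Here $(\lambda_i,a_i)$ are the eigenpairs of a tridiagonal generalized capacitance matrix, and the geometry is fixed.

For separated resonators, capacitance asymptotics are proved in [1, 2]. Feppon and Ammari [8] proved analyticity in $\sqrt\delta$ when the capacitance eigenvalues are simple. Recent work gives refined expansions for one inclusion [12, 13] and treats one-dimensional chains [10], higher resonances [3] and nested elastic media [11]. Ammari, Miao and Qiu [4] proved norm-resolvent convergence to the capacitance operator for infinite planar arrays, where there is no radiation loss.

To our knowledge, all available error bounds for the width $-\operatorname{Im}\omega_i$ in a many-resonator system are additive and concern a fixed geometry. This matters for a mode localized deep inside the structure, because $a_i(1)$ is then exponentially small in $N$. Even with a uniform constant, (1) would determine its width only for exponentially small $\delta$.

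### What is new

1. Formula (1) is extended to arbitrary nested Lipschitz layers and to convergent expansions of all orders. The constants depend only on a shape constant that is computed layer by layer (Theorem 1).
2. The error in the width is multiplicative. The smallness of $a_i(1)$ enters only through its logarithm.
3. A product formula for clusters of resonances holds with no gap condition inside the cluster.
4. For concentric shells of comparable thickness, the admissible contrast for an isolated eigenvalue is independent of $N$ (Theorem 2).
5. We determine exponentially small widths to relative accuracy (Corollary 4) and prove sharpness (Proposition 5).

The reduction to a matrix follows the Dirichlet-to-Neumann method of [9], with the splitting into means and mean-zero parts used in [4]. The main new steps are Lemma 8, which is an invariant-cone argument, and the resulting zero-freeness of the width. Harnack-type estimates for zero-free functions of the *frequency* are classical in resonance theory, see for example [14]. We apply one in the *contrast*.

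## 2. Setting and results

Let $\Omega_1\Supset\Omega_1'\Supset\dots\Supset\Omega_N\Supset\Omega_N'$ be bounded Lipschitz domains in $\mathbb R^3$ with connected complements. The layers $D_i=\Omega_i\setminus\overline{\Omega_i'}$ are assumed connected. Put $D=\bigcup D_i$ and $m_i=|D_i|$. The gaps are

$$G_0=\mathbb R^3\setminus\overline{\Omega_1},\qquad G_j=\Omega_j'\setminus\overline{\Omega_{j+1}}\quad(1\le j<N),\qquad G_N=\Omega_N'.$$

Let $B_R$ be the smallest ball centred at $0$ that contains $\Omega_1$.

Put $k=\omega/v$. A number $\omega\in\mathbb C$ is a *resonance* if there is a nonzero outgoing $U\in H^1_{\rm loc}(\mathbb R^3)$ such that

$$\int_D\Big(\nabla U\cdot\nabla\Phi-\frac{\omega^2}{v_r^2}U\Phi\Big)+\delta\int_{\mathbb R^3\setminus D}\big(\nabla U\cdot\nabla\Phi-k^2U\Phi\big)=0$$

for all compactly supported $\Phi\in H^1$. Outgoing means that, outside a ball, $U$ is a series in $h^{(1)}_l(k|x|)Y_{lm}$. For $k=0$ it means that $U$ decays. This is the weak form of the problem in [7]. Multiplicities are those of characteristic values in the sense of Gohberg and Sigal.

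### The capacitance model

For $u\in H^1(D)$, let $Hu$ be the extension of $u$ that is harmonic in every gap and decays at infinity. Let $1_i$ be the indicator of $D_i$, and identify $\alpha\in\mathbb C^N$ with $\sum\alpha_i1_i$. The capacities of the gaps are $c_j=\int_{G_j}|\nabla H1_{j+1}|^2>0$ for $0\le j<N$. Define real symmetric matrices $\mathcal C$ and $V$ by

$$|\alpha|_{\mathcal C}^2=\alpha^*\mathcal C\alpha=\int_{\mathbb R^3}|\nabla H\alpha|^2=c_0|\alpha_1|^2+\sum_{j=1}^{N-1}c_j|\alpha_j-\alpha_{j+1}|^2,$$

$$|\alpha|_V^2=\alpha^*V\alpha=\sum_i m_i|\alpha_i|^2 .$$

Let $\mathcal Ca_i=\lambda_iVa_i$, with $a_i$ real and $|a_i|_V=1$. The matrix $\mathcal C$ is positive definite and tridiagonal, with nonzero off-diagonal entries. An eigenvector is therefore determined by its first component. Hence $a_i(1)\neq0$ and $0<\lambda_1<\dots<\lambda_N$.

Put $\sigma_i=\sqrt{\lambda_i}$ and

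$$\omega_i^0=v_r\sqrt{\delta\lambda_i},\qquad \gamma_i=\frac{\delta v_r^2c_0^2}{8\pi v}\,a_i(1)^2,\qquad \varepsilon=\frac{R\,\omega_N^0}{\min(v,v_r)} .$$

For spheres $c_0=4\pi R$, so $\omega_i^0-\mathrm i\gamma_i$ is the approximation in (1). The parameter $\varepsilon$ is the size of the structure times the largest wavenumber.

For a set $I$ of consecutive indices, define the relative gap

$$g_I=\min_{i\in I,\ j\notin I}\frac{|\sigma_i-\sigma_j|}{\sigma_i+\sigma_j},$$

with $g_{\{1,\dots,N\}}=1$. Write $g_i=g_{\{i\}}$, and put

$$\ell_i=\log\big(2+\varepsilon\omega_i^0/\gamma_i\big).$$

Neither $g_I$ nor $\ell_i$ depends on $\delta$.

### The shape constant

Put $b_j=c_j$ for $j<N$, and $b_N=c_{N-1}$. We call $A\ge1$ a *shape constant* if the following two inequalities hold for every $i$, every $u\in H^1(D_i)$ and $j\in\{i-1,i\}$. Here $u$ is extended by zero to the other layers, and $\langle u\rangle$ is its mean over $D_i$.

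$$\int_{D_i}|u-\langle u\rangle|^2\le AR^2\int_{D_i}|\nabla u|^2,\tag{2}$$

$$\int_{G_j}|\nabla Hu|^2+\frac1{R^2}\int_{G_j\cap B_{2R}}|Hu|^2\le A\frac{b_j}{m_i}\int_{D_i}\big(|u|^2+R^2|\nabla u|^2\big).\tag{3}$$

By the Poincaré and trace inequalities, every nested structure has a finite shape constant.

### Results

**Theorem 1.** There are $\rho,c,C>0$, depending only on $A$, such that the following holds for all $N$ and all $\delta>0$ with $\varepsilon\le c$.

**(a)** The disc $R|\omega|\le\rho\min(v,v_r)$ contains exactly $2N$ resonances. They are $\omega_1,\dots,\omega_N$ and $-\bar\omega_1,\dots,-\bar\omega_N$, with $0<\operatorname{Re}\omega_1\le\dots\le\operatorname{Re}\omega_N$. They lie in the union of the discs $|\omega\mp\omega_i^0|\le C\varepsilon\omega_i^0$. Each component of this union contains as many resonances as centres.

**(b)** If $\varepsilon\le cg_i$, then $\omega_i$ is simple and

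$$\left|\frac{\operatorname{Re}\omega_i}{\omega_i^0}-1\right|\le C\frac{\varepsilon^2}{g_i},\qquad \left|\log\frac{-\operatorname{Im}\omega_i}{\gamma_i}\right|\le C\frac{\varepsilon^2}{g_i^2}\,\ell_i.\tag{4}$$

More precisely,

$$\operatorname{Re}\omega_i=\omega_i^0\Big(1+\sum_{n\ge1}p_n\delta^n\Big),\qquad -\operatorname{Im}\omega_i=\gamma_i\exp\Big(\sum_{n\ge1}q_n\delta^n\Big).$$

The coefficients are real and independent of $\delta$. They satisfy $|p_n|\delta^n\le g_i(C\varepsilon/g_i)^{2n}$ and $|q_n|\delta^n\le\ell_i(C\varepsilon/g_i)^{2n}$.

**(c)** Let $I$ consist of $n$ consecutive indices, and suppose $\varepsilon\le cg_I$. Put

$$\Delta_I=\prod_{i,j\in I}|\omega_i-\bar\omega_j|,\qquad \Delta_I^0=\prod_{i\in I}2\gamma_i\prod_{\substack{i,j\in I\\ i\ne j}}|\omega_i^0-\omega_j^0| .$$

Then

$$\left|\log\frac{\Delta_I}{\Delta_I^0}\right|\le C\frac{\varepsilon^2}{g_I^2}\log\frac{(3\max_{i\in I}\omega_i^0)^{n^2}}{\Delta_I^0}.$$

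For $I=\{1,\dots,N\}$, part (c) needs no gap hypothesis. For a fixed geometry, part (b) gives $\operatorname{Im}\omega_i=-\gamma_i+O(\delta^2)$.

The next theorem allows the structure to be many wavelengths wide.

**Theorem 2.** Let the layers be concentric spherical shells. Suppose that the radius of $G_N$, the thicknesses of the layers and the thicknesses of $G_1,\dots,G_{N-1}$ all lie in $[h/K,h]$. Restrict the problem to radial functions. Then Theorem 1 holds with $R$ replaced by $h$ in (a) and in the definition of $\varepsilon$, and with constants depending only on $K$. With this definition, $\varepsilon\le C\max(1,v_r/v)\sqrt\delta$.

The shape constant is bounded on large families, which include arbitrarily thin layers and gaps.

**Proposition 3.** Take a concentric structure in which consecutive interface radii have ratio at most $K$. If a nested structure is its image under a $K$-bi-Lipschitz homeomorphism of $\mathbb R^3$ fixing $0$, then it has a shape constant depending only on $K$.

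Let $D^{N,\tau}$ be the concentric structure with core radius $1$, innermost layer of thickness $\tau$, and all other layers and intermediate gaps of thickness $1$.

**Corollary 4.** For every $K\ge1$ there is $\tau\in(0,1]$ with the following property. Let $N\ge2$, and let a nested structure be a $K$-bi-Lipschitz image of $D^{N,\tau}$ as above. Then, with constants depending only on $K,v,v_r$,

$$\delta e^{-CN}\le\gamma_N\le C\delta N^2\,36^{-N},$$

and

$$\left|\log\frac{-\operatorname{Im}\omega_N}{\gamma_N}\right|\le C\delta N^3\qquad\text{for }\delta\le cN^{-2}.$$

For the radial resonance $\omega_N$ of $D^{N,\tau}$ itself, the last bound improves to $C\delta N$ and holds for all $\delta\le c$.

So $-\operatorname{Im}\omega_N\sim\gamma_N$ as soon as $\delta N^3\to0$, or $\delta N\to0$ for spheres. For spheres at a fixed small contrast, the true width is exponentially small in $N$.

**Proposition 5.** There is a family of three-layer structures with $A$ and $\ell_2$ bounded and $g_2\to0$ for which the following holds.

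- When $\varepsilon/g_2$ is of the order of a small constant $\theta$, both bounds in (4) are attained for $i=2$ in the limit, up to factors independent of $\theta$.
- When $\varepsilon/g_2$ is large, $-\operatorname{Im}\omega_2/\gamma_2$ can be arbitrarily small although $\varepsilon\to0$.

We do not claim that the factor $\ell_i$ is optimal.

## 3. Three properties that imply the theorems

Choose units so that $v_r=1$, and so that $R=1$ for Theorem 1 and $h=1$ for Theorem 2. Put

$$\kappa=1/v,\qquad \kappa_+=\max(1,\kappa),\qquad \Lambda=\lambda_N .$$

We now allow complex $\delta$, with $\varepsilon=\kappa_+\sqrt{|\delta|\Lambda}$. Constants depend only on $A$, respectively $K$.

Let $X$ be $H^1(D)$, respectively its radial subspace. Let $X^\circ\subset X$ consist of the functions with mean zero on every layer.

For small $|k|$, Sections 4 and 5 solve the outgoing Dirichlet problem in the gaps uniquely. This gives a Dirichlet-to-Neumann form $t(k)$, and $\omega$ is a resonance exactly when some nonzero $u\in X$ satisfies

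$$\int_D(\nabla u\cdot\nabla\phi-\omega^2u\phi)+\delta\,t(k)[u,\phi]=0\quad\text{for all }\phi\in X,\qquad k=\kappa\omega.\tag{5}$$

All forms are bilinear. Those sections also prove the following properties.

**(P1)** We have $\|w\|_{L^2}\le C\|\nabla w\|_{L^2}$ on $X^\circ$. For $|k|\le c$, the form $t(k)$ is symmetric and holomorphic in $k$, and

$$|t(k)[u,\phi]|\le C\Lambda\|u\|_{H^1}\|\phi\|_{H^1},\qquad \overline{t(k)[u,\phi]}=t(-\bar k)[\bar u,\bar\phi],\qquad t(0)[u,\bar u]\ge0 .$$

**(P2)** On $\mathbb C^N$ we have $t(0)=\mathcal C$ and $t'(0)=-\frac{\mathrm ic_0^2}{4\pi}E$, where $E=\operatorname{diag}(1,0,\dots,0)$. Moreover $c_0^2|\alpha_1|^2\le C\sqrt\Lambda\,|\alpha|_{\mathcal C}|\alpha|_V$.

**(P3)** Let $\delta\in\mathbb C\setminus\{0\}$, $\varepsilon\le c$ and $0<|\omega|\le2\sqrt{|\delta|\Lambda}$. Then $\omega$ and $-\omega$ are not both resonances.

In this section we deduce (a)–(c) from these properties. We use Carathéodory's classical coefficient bound.

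**Lemma 6.** Let $f$ be holomorphic and zero-free in $|z|<r$, with $|f|\le M$. Then $\log(f(z)/f(0))=\sum_{n\ge1}f_nz^n$, where $|f_n|\le2r^{-n}\log(M/|f(0)|)$.

*Proof.* The function $\psi=\log(M/|f|)$ is harmonic and nonnegative. For $r'<r$ we have $f_nr'^n=-\frac1\pi\int_0^{2\pi}\psi(r'e^{\mathrm i\theta})e^{-\mathrm in\theta}d\theta$. This has modulus at most $2\psi(0)$. ∎

### Step 1. Uniform reduction to a matrix

Write $\delta=s^2$ and $\omega=s\zeta$, and put

$$|\alpha|_\zeta^2=|\alpha|_{\mathcal C}^2+|\zeta|^2|\alpha|_V^2 .$$

We work in the region $\kappa_+|\omega|\le\rho$, $\varepsilon\le\eta$. Here $\rho$ is a small constant, and $\eta\le\rho/2$ is a second small constant. Note that $|k|\sqrt\Lambda\le\varepsilon|\zeta|$.

Split $u=\alpha+w$ with $\alpha\in\mathbb C^N$ and $w\in X^\circ$. Testing (5) with $\psi\in X^\circ$ gives

$$\int_D(\nabla w\cdot\nabla\psi-\omega^2w\psi)+\delta t(k)[w,\psi]=-\delta t(k)[\alpha,\psi].$$

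By (P1), the left side differs from $\int\nabla w\cdot\nabla\psi$ by at most $\frac12\|\nabla w\|\|\nabla\psi\|$. So there is a unique solution $w=w(\alpha)$, and it is holomorphic in $(\delta,\omega)$.

Apply Cauchy–Schwarz to $t(0)$ and Cauchy's estimate to $t(k)-t(0)$. This gives

$$|t(k)[\alpha,\psi]|\le C\big(\sqrt\Lambda|\alpha|_{\mathcal C}+|k|\Lambda|\alpha|_V\big)\|\nabla\psi\|\le C\sqrt\Lambda\,|\alpha|_\zeta\|\nabla\psi\| .$$

Hence $\|\nabla w(\alpha)\|\le C|\delta|\sqrt\Lambda|\alpha|_\zeta$. Using the same bound again, $|t(k)[w(\alpha),\beta]|\le C\varepsilon^2|\alpha|_\zeta|\beta|_\zeta$ for $\beta\in\mathbb C^N$.

Define a holomorphic matrix $M(s,\zeta)$ by

$$\beta^TM\alpha=t(k)[\alpha+w(\alpha),\beta]-\zeta^2\beta^TV\alpha .$$

For $s\ne0$, $\delta M$ is the Schur complement of (5). The resonances are therefore the numbers $s\zeta$ with $\det M(s,\zeta)=0$, with the same multiplicities.

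By Cauchy's estimate, $t(k)-t(0)-kt'(0)$ is bounded on $\mathbb C^N$ by $C|k|^2\Lambda|\alpha|_V|\beta|_V\le C\varepsilon^2|\alpha|_\zeta|\beta|_\zeta$. Thus

$$M=\mathcal C-\zeta^2V-\mathrm i\kappa s\zeta\frac{c_0^2}{4\pi}E+\mathcal R,\qquad |\beta^T\mathcal R\alpha|\le C\varepsilon^2|\alpha|_\zeta|\beta|_\zeta.\tag{6}$$

By (P2), $|k|c_0^2|\alpha_1|^2\le C\varepsilon|\alpha|_\zeta^2$. Consequently

$$|\beta^T(M-\mathcal C+\zeta^2V)\alpha|\le C\varepsilon|\alpha|_\zeta|\beta|_\zeta.\tag{7}$$

The construction and (P1) also give

$$M(-s,-\zeta)=M(s,\zeta),\qquad \overline{M(s,\zeta)}=M(-\bar s,\bar\zeta).\tag{8}$$

### Step 2. Counting

Suppose $M\alpha=0$ with $\alpha=\sum x_ja_j\ne0$. In (7) take $\beta=\sum\theta_j\bar x_ja_j$, with suitable $|\theta_j|=1$. We obtain

$$\sum_j|\lambda_j-\zeta^2||x_j|^2\le C\varepsilon\sum_j(\lambda_j+|\zeta|^2)|x_j|^2 .$$

So $|\lambda_j-\zeta^2|\le C\varepsilon(\lambda_j+|\zeta|^2)$ for some $j$. For small $\eta$ this forces $|\zeta|^2\le3\lambda_j$. One of $|\zeta\pm\sigma_j|$ is at least $\sigma_j$, so $\zeta$ lies in one of the discs

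$$|\zeta\mp\sigma_j|\le C_1\varepsilon\sigma_j.\tag{9}$$

Decrease $\eta$ so that $C_1\eta\le\frac12$ and (P3) holds for $\varepsilon\le\eta$. The discs then avoid the imaginary axis. They lie in $|\zeta|<2\sqrt\Lambda$, which is inside our region.

At $s=0$ the zeros of $\det M$ are the simple zeros $\pm\sigma_j$. Along the segment from $0$ to $s$, no zero meets a contour that closely surrounds a component of the union of the discs (9). By the argument principle, each component contains as many zeros as centres. Together with (8), this proves (a).

### Step 3. The width has no zeros

Fix $I$ and put $s_*=\eta g_I/(\kappa_+\sqrt\Lambda)$, so that

$$|\delta|/s_*^2=\big(\varepsilon/(\eta g_I)\big)^2.\tag{10}$$

For $|s|\le s_*$, the discs centred at $\sigma_i$, $i\in I$, are disjoint from all other discs. Let $\zeta_i(s)$, $i\in I$, be the zeros in them. Their symmetric polynomials are holomorphic in $|s|<s_*$, by integration over a fixed contour. For $s>0$, the numbers $s\zeta_i(s)$ are the resonances $\omega_i$, $i\in I$.

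By (8), $-s\zeta_j(-s)$ is also a resonance for the contrast $s^2$. So (P3) gives

$$\zeta_i(s)\ne\zeta_j(-s)\qquad(i,j\in I,\ 0<|s|<s_*).\tag{11}$$

**Proof of (b).** Take $I=\{i\}$. Then $\zeta_i$ is holomorphic. Split it into even and odd parts:

$$\zeta_i(s)=\sigma_iP(s^2)-\mathrm is\,Q(s^2).$$

By (8), $P$ and $Q$ have real Taylor coefficients. Hence, for $\delta>0$,

$$\operatorname{Re}\omega_i=\omega_i^0P(\delta),\qquad -\operatorname{Im}\omega_i=\delta Q(\delta).$$

The matrix $M(0,\zeta)$ is diagonal in the basis $(a_j)$. Differentiating $\det M(s,\zeta_i(s))=0$ at $s=0$ and using (6) gives

$$Q(0)=\frac{\kappa c_0^2a_i(1)^2}{8\pi}=\frac{\gamma_i}{\delta}>0 .$$

By (11), $Q$ has no zero elsewhere in $|\delta|<s_*^2$ either. By (9), on this disc,

$$|P-1|\le g_i/2,\qquad |Q|\le C_1\kappa_+\sqrt\Lambda\,\sigma_i .$$

The ratio of the last bound to $Q(0)$ is $C_1\varepsilon\omega_i^0/\gamma_i$. Cauchy's estimate for $P$ and Lemma 6 for $Q$ now give

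$$|p_n|\le g_is_*^{-2n},\qquad |q_n|\le C\ell_is_*^{-2n}.$$

By (10), these are the stated coefficient bounds. Summing them for $\varepsilon\le\eta g_i/2$ gives (4). ∎

**Proof of (c).** Put

$$\Pi(s)=s^{-n}\prod_{i,j\in I}\big(\zeta_i(s)-\zeta_j(-s)\big).$$

The product is symmetric in each of the two sets of zeros, so it is holomorphic. Near $s=0$ each $\zeta_i$ is holomorphic, because the $\sigma_i$ are distinct. The singularity of $\Pi$ at $0$ is therefore removable, and

$$\Pi(0)=\prod_i2\zeta_i'(0)\prod_{i\ne j}(\sigma_i-\sigma_j)\neq0 .$$

Since $n^2+n$ is even, $\Pi$ is even. By (11), it is a zero-free holomorphic function of $\delta$ in $|\delta|<s_*^2$. The maximum principle gives $|\Pi|\le s_*^{-n}(3\max_I\sigma_i)^{n^2}$.

For $0<s<s_*$, (8) gives $\Delta_I=s^{n^2+n}|\Pi(s)|$, while $\Delta_I^0=s^{n^2+n}|\Pi(0)|$. Hence

$$\frac{\sup|\Pi|}{|\Pi(0)|}\le\frac{(3\max_I\omega_i^0)^{n^2}}{\Delta_I^0}.$$

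Lemma 6 and (10) finish the proof. ∎

## 4. Arbitrary shapes: proof of Theorem 1

Here $R=1$. Testing the Rayleigh quotient on $1_i$ gives

$$b_{i-1}\le\Lambda m_i,\qquad b_i\le\Lambda m_i.\tag{12}$$

For $u\in H^1(D)$, put $n_i(u)=m_i^{-1/2}\|u\|_{H^1(D_i)}$ and $n_0=n_{N+1}=0$.

**Lemma 7.** For $|k|\le c$, the outgoing Dirichlet problem is uniquely solvable in each gap. The Dirichlet-to-Neumann form $t_j(k)$ of $G_j$ is symmetric and holomorphic, and

$$|t_j(k)[u,\phi]|\le Cb_j\big(n_j(u)+n_{j+1}(u)\big)\big(n_j(\phi)+n_{j+1}(\phi)\big).\tag{13}$$

For $j\ge1$, $t_j$ is even in $k$. For $j=0$,

$$t_0(k)[u,\phi]-t_0(-k)[u,\phi]=-\frac{\mathrm ik}{8\pi^2}\int_{S^2}F_ku(\theta)\,F_{-k}\phi(\theta)\,d\theta,\tag{14}$$

where the functions $F_ku$ satisfy

$$\big|F_ku(\theta)-t_0(0)[u,1_1]\big|\le C|k|c_0n_1(u).\tag{15}$$

*Proof.* Let $T(k)$ be minus the outgoing Dirichlet-to-Neumann map of the sphere $\partial B_2$. Its eigenvalues are $-k\,h_l^{(1)\prime}(2k)/h_l^{(1)}(2k)$. We use the standard fact that $T(k):H^{1/2}\to H^{-1/2}$ is symmetric and holomorphic near $k=0$. On $H^1(G_j\cap B_2)$ define

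$$e_j(k)[U,\Phi]=\int_{G_j\cap B_2}(\nabla U\cdot\nabla\Phi-k^2U\Phi)+\mathbf 1_{j=0}\langle T(k)U,\Phi\rangle_{\partial B_2}.$$

Then $e_j(0)$ is the Dirichlet form of $G_j$, where for $j=0$ functions are continued harmonically outside $B_2$. Put

$$\|U\|_*^2=e_j(0)[U,\bar U]+\|U\|^2_{L^2(G_j\cap B_2)}.$$

In this norm $e_j(k)-e_j(0)=O(|k|)$ with an absolute constant. For $j=0$ this uses the trace theorem on the fixed annulus $1<|x|<2$, which lies in $G_0$.

If $U$ vanishes on $\partial G_j$, extend it by zero. Hardy's inequality $\|U/|x|\|_{L^2(\mathbb R^3)}\le2\|\nabla U\|_{L^2(\mathbb R^3)}$ then gives $\|U\|_*^2\le17\,e_j(0)[U,\bar U]$.

By Lax–Milgram, for $|k|\le c$ there is a unique solution $U_k$ in $G_j$ with the traces of $u$. It is holomorphic in $k$, and

$$\|U_k-Hu\|_*\le C|k|\,\|Hu\|_*,\qquad \|Hu\|_*\le C\sqrt{b_j}\,\big(n_j(u)+n_{j+1}(u)\big).\tag{16}$$

The second inequality follows from (3). Let $\Phi_k$ be the corresponding solution for $\phi$. Then $t_j(k)[u,\phi]=e_j(k)[U_k,\Phi_k]$. This gives symmetry, holomorphy, (13), and evenness for $j\ge1$.

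Now let $j=0$. Fix a smooth cutoff $\chi$ that is supported in $B_2$ and equals $1$ on $B_1$. Put $W=\chi H1_1$. By (3), $\|\nabla W\|_{L^2(G_0)}\le C\sqrt{c_0}$. With $e_\theta(x)=e^{-\mathrm ik\theta\cdot x}$, define

$$F_ku(\theta)=\int_{G_0}(e_\theta\nabla U_k-U_k\nabla e_\theta)\cdot\nabla W .$$

This is holomorphic in $k$, and $F_0u=t_0(0)[u,1_1]$. So (15) follows from (16).

Let $\nu$ be the normal pointing out of $\Omega_1$. The field $e_\theta\nabla U_k-U_k\nabla e_\theta$ is divergence-free, so

$$F_ku(\theta)=\int_{\partial\Omega_1}(U_k\partial_\nu e_\theta-e_\theta\partial_\nu U_k).$$

For real $k\ne0$, Green's representation formula [5, Chapter 2] therefore gives

$$U_k(r\theta)=\frac{e^{\mathrm ikr}}{4\pi r}F_ku(\theta)+O(r^{-2}),\qquad \partial_rU_k=\mathrm ikU_k+O(r^{-2}).$$

The left side of (14) equals $\int_{\partial\Omega_1}(U_k\partial_\nu\Phi_{-k}-\Phi_{-k}\partial_\nu U_k)$. Move this integral to $|x|=r$ by Green's identity and let $r\to\infty$. This proves (14) for real $k$, and analytic continuation proves it for complex $k$. ∎

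**Proof of (P1) and (P2).** We have $t=\sum_jt_j$. By (12),

$$\sum_j b_j\big(n_j(u)+n_{j+1}(u)\big)^2\le4\Lambda\|u\|_{H^1(D)}^2 .$$

So (13) gives the bound in (P1). The rest of (P1) follows from (2) and the construction.

On $\mathbb C^N$, $t(0)=\mathcal C$ by definition. Since $F_0\alpha=c_0\alpha_1$, (14) gives the formula for $t'(0)$. Finally, $c_0\le4\pi$ because $\Omega_1\subset B_1$. Also $\sqrt{c_0}|\alpha_1|$ is bounded both by $|\alpha|_{\mathcal C}$ and by $\sqrt\Lambda|\alpha|_V$. This proves (P2). ∎

The next lemma says that every mode is nearly constant on the outer layer, *relative to its size on that layer*, however small that size is.

**Lemma 8.** Let $\delta\in\mathbb C\setminus\{0\}$, $\varepsilon\le c$ and $|\omega|\le2\sqrt{|\delta|\Lambda}$. Let $u=\alpha+w\ne0$ solve (5), with $\alpha\in\mathbb C^N$ and $w\in X^\circ$. Then

$$\alpha_1\ne0\qquad\text{and}\qquad n_1(w)\le C\varepsilon^2|\alpha_1| .$$

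*Proof.* Note that $|\omega|,|k|\le2\varepsilon$ and $|\delta|\Lambda\le\varepsilon^2$. Write $n_i=n_i(u)$ and $y_i=n_i(w)$, so that $n_i^2=|\alpha_i|^2+y_i^2$. Put

$$z_i=\Lambda m_in_i+b_{i-1}n_{i-1}.$$

We first show that, for a constant $L\ge1$,

$$m_iy_i\le L|\delta|\,(z_i+b_in_{i+1})\qquad(1\le i\le N),\tag{17}$$

$$b_in_{i+1}\le L\,(z_i+b_iy_{i+1})\qquad(1\le i<N).\tag{18}$$

Test (5) with $\bar w1_i$. The volume term is $\int_{D_i}(|\nabla w|^2-\omega^2|w|^2)$. By (2), its modulus is at least $cm_iy_i^2$. Among the gap forms only $t_{i-1}$ and $t_i$ contribute. So (13) and (12) give (17).

For $i<N$, test (5) with $1_i$:

$$t_{i-1}(k)[u,1_i]+t_i(k)[u,1_i]=(\omega^2/\delta)\,m_i\alpha_i .$$

The coefficient of $\alpha_{i+1}$ here is $t_i(k)[1_{i+1},1_i]$. It equals $-c_i=-b_i$ at $k=0$. By (13) and Cauchy's estimate, its modulus is at least $b_i/2$ for small $\varepsilon$. All other terms are bounded by $C(z_i+b_iy_{i+1})$. Since $n_{i+1}\le|\alpha_{i+1}|+y_{i+1}$, we get (18).

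We now prove, by downward induction on $i$, that

$$b_in_{i+1}\le2Lz_i.\tag{19}$$

Put $L'=L(1+2L)$. Whenever (19) holds for an index $i$, (17) and (12) give

$$y_i\le L'\varepsilon^2(n_i+n_{i-1}).\tag{20}$$

For $i=N$, (19) holds because $n_{N+1}=0$. Suppose it holds for $i+1$. Insert (20) for $i+1$ into (18), and use $b_in_i\le z_i$:

$$b_in_{i+1}\le Lz_i+LL'\varepsilon^2(b_in_{i+1}+z_i).$$

If $LL'\varepsilon^2\le\frac14$, this implies (19) for $i$. The constants do not change during the induction.

If $n_1=0$, then (19) gives $n_2=n_3=\dots=0$ in turn, contradicting $u\ne0$. So $n_1>0$. For $i=1$, (20) reads $y_1\le L'\varepsilon^2n_1$. The lemma follows. ∎

**Proof of (P3).** Suppose that nonzero $u$ and $u'$ solve (5) at $\omega$ and $-\omega$, with the same $\delta$. Test each equation with the other solution and subtract. By symmetry and evenness,

$$\big(t_0(k)-t_0(-k)\big)[u,u']=0 .$$

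By (13), (15) and Lemma 8, uniformly in $\theta$,

$$F_ku=c_0\alpha_1(1+O(\varepsilon)),\qquad F_{-k}u'=c_0\alpha_1'(1+O(\varepsilon)),$$

and $\alpha_1\alpha_1'\neq0$. Since $k\neq0$, the right side of (14) is nonzero for small $\varepsilon$. This contradiction proves (P3), and with it Theorem 1. ∎

## 5. Concentric shells: proof of Theorem 2

Here $h=1$, and $\asymp$ denotes comparability with constants depending on $K$. All interface radii are at least $1/K$ and consecutive ones differ by at most $1$, so consecutive radii are comparable.

A spherical gap with radii $r'<r$ has capacity $4\pi rr'/(r-r')$. Hence

$$c_j\asymp|G_j|\asymp m_j\asymp m_{j+1}\quad(1\le j<N),\qquad |G_N|\asymp m_N\asymp1,\qquad m_1\asymp R^2 .$$

Also $c_0=4\pi R\le Cm_1$. These bounds give $\Lambda\le C$, which is the stated bound on $\varepsilon$. In the other direction, $\Lambda\ge c_{N-1}/m_N\ge c$.

**(P1).** For radial $u$, the one-dimensional Poincaré and Sobolev inequalities give the Poincaré inequality on $X^\circ$ and the bound $\sup_{D_i}|u|\le Cn_i(u)$. For $j\ge1$, the maximum principle and the formula for $c_j$ then give

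$$\|Hu\|_{H^1(G_j)}\le C\sqrt{m_j}\,\big(n_j(u)+n_{j+1}(u)\big).$$

The first Dirichlet eigenvalue of $G_j$ is at least $\pi^2$. Using this in place of Hardy's inequality, the construction in Lemma 7 gives an even form $t_j$ satisfying (13) with $m_j$ in place of $b_j$.

In the exterior the solution is $u(R)Re^{\mathrm ik(r-R)}/r$, so

$$t_0(k)[u,\phi]=4\pi R(1-\mathrm ikR)\,u(R)\phi(R).\tag{21}$$

For $|k|\le1$ this is bounded by $Cm_1n_1(u)n_1(\phi)$. Summing over $j$ and using $\Lambda\ge c$ proves (P1).

**(P2).** The formula for $t'(0)$ follows from (21). Let $U=H\alpha$. The divergence theorem and Hardy's inequality give

$$4\pi R^2|\alpha_1|^2=\frac1R\int_{B_R}\operatorname{div}(x|U|^2)\le8\|U\|_{L^2(B_R)}\|\nabla U\|_{L^2(\mathbb R^3)}\le C|\alpha|_V|\alpha|_{\mathcal C}.$$

Since $c_0=4\pi R$ and $\Lambda\ge c$, (P2) follows.

**(P3).** Suppose $u$ and $u'$ are modes at $\omega$ and $-\omega$. Subtracting the equations as in Section 4 and using (21) gives $u(R)u'(R)=0$. So one of the two modes vanishes outside $B_R$. As $\delta\neq0$, the transmission conditions and uniqueness for the radial ODE make it vanish everywhere. This is a contradiction. ∎

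## 6. Uniform shapes and exponentially small widths

**Proof of Proposition 3.** To prove (3), it suffices to find a compactly supported $U$ on $\overline{G_j}$, with the same traces as $Hu$, such that

$$\|\nabla U\|^2+R^{-2}\|U\|^2\le C\frac{b_j}{m_i}\big(\|u\|^2+R^2\|\nabla u\|^2\big).\tag{22}$$

All norms here are $L^2$ norms. Indeed, by the Dirichlet principle both $\|\nabla Hu\|$ and $\|\nabla(Hu-U)\|$ are at most $\|\nabla U\|$. Hardy's inequality then bounds $Hu-U$ in $L^2(B_{2R})$.

A $K$-bi-Lipschitz map changes $R$, volumes, $L^2$ norms, Dirichlet integrals and capacities by bounded factors. So it suffices to prove (2) and (22) in the concentric case. Let $D_i$ have outer radius $r$ and thickness $t$. Inequality (2) is the Poincaré inequality on the product of an interval of length $t\le R$ with $S^2$.

For (22), choose a shell in $G_j$ adjacent to $D_i$, and call its width $d$:

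- for $1\le j<N$, take $G_j$ itself;
- for $j=0$, take $R<|x|<2R$;
- for $j=N$, take the part of the core outside half its radius.

In each case $d\le R$ and $b_j\ge cr^2/d$. For $j=N$ this uses $c_{N-1}\ge4\pi r$. Since $m_i\le Cr^2t$, we have $b_j/m_i\ge c/(dt)$.

Reflect $u$ into this shell by the affine change of the radial variable that maps the shell onto $D_i$ and fixes the common sphere. Multiply by the affine function of the radius that equals $1$ on the common sphere and $0$ on the other one, and extend by zero. The resulting $U$ satisfies

$$\|U\|^2\le C\frac dt\|u\|^2,\qquad \|\nabla U\|^2\le C\Big(\frac dt+\frac td\Big)\|\nabla u\|^2+\frac C{dt}\|u\|^2 .$$

As $d,t\le R$, this gives (22). ∎

**Proof of Corollary 4.** By the formula for spherical capacities and bi-Lipschitz comparison, there is $L=L(K)$, independent of $N$ and $\tau\in(0,1]$, with

$$c_{j-1}+c_j\le Lm_j,\qquad c_j\ge m_j/L\qquad(1\le j<N).$$

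Also $c_{N-1}/m_N\asymp1/\tau$. Fix $\tau$ so that $c_{N-1}/m_N\ge8L$. Then $8L\le\lambda_N\le C$.

On the subspace $\alpha_N=0$ we have $|\alpha|_{\mathcal C}^2\le2L|\alpha|_V^2$. By min–max, $\lambda_{N-1}\le2L$, so $g_N\ge\frac13$.

Put $a=a_N$ and $a(0)=0$. For $1\le j<N$,

$$c_ja(j+1)=(c_{j-1}+c_j-\lambda_Nm_j)\,a(j)-c_{j-1}a(j-1).$$

By induction on $j$, $6|a(j)|\le|a(j+1)|\le C|a(j)|$. Since $m_j\le C(N-j+1)^2$ and $m_N\asymp1$, the normalization gives $|a(N)|\asymp1$. Together with $c_0\asymp R\asymp N$, this proves the bounds on $\gamma_N$, and hence $\ell_N\le CN$.

Now apply (4). In general, use Theorem 1 and Proposition 3, with $\varepsilon^2\le C\delta N^2$. For $D^{N,\tau}$ itself, use Theorem 2, with $\varepsilon^2\le C\delta$. ∎

## 7. Sharpness: proof of Proposition 5

Let $v=v_r=1$, and take the layers

$$4<|x|<4+\tau,\qquad 2<|x|<3,\qquad 1-\tau'<|x|<1 .$$

Then $c_0=4\pi(4+\tau)$, $c_1=48\pi$ and $c_2=8\pi$. Choose $\tau'$ so that $(c_0+c_1)/m_1=c_2/m_3=:\mu$. Let $\tau\to0$, so that $\mu\to\infty$. By Proposition 3, $A$ stays bounded.

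The matrix $J=V^{-1/2}\mathcal CV^{-1/2}$ has diagonal $(\mu,O(1),\mu)$. Its off-diagonal entries are

$$J_{12}=-\sqrt{S(1-\nu)\mu},\qquad J_{23}=-\sqrt{S\nu\mu},$$

where $S$ and $\nu$ are defined by $S(1-\nu)=c_1^2/((c_0+c_1)m_2)$ and $S\nu=c_2/m_2$. So $S$ has a positive limit and $\nu\to\nu_0=2/11$.

The vector $(\sqrt\nu,0,-\sqrt{1-\nu})$ is an eigenvector of $J$ with eigenvalue $\mu$. On its orthogonal complement the eigenvalues are $O(1)$ and $\mu+S+o(1)$. Hence

$$\lambda_2=\mu,\qquad m_1a_2(1)^2=\nu,\qquad g_2\asymp1/\mu .$$

Fix $\theta>0$, and choose $s=\sqrt\delta$ by $s\sqrt\mu\,c_0^2/(4\pi m_1)=S\theta$. Then

$$\varepsilon\asymp\theta/\mu,\qquad \varepsilon/g_2\asymp\theta,\qquad \gamma_2=\frac{sS}{2\sqrt\mu}\,\nu\theta,\qquad \ell_2\asymp1 .$$

Write $\zeta=\sqrt{\mu+Sz}$. By (6), locally uniformly in $z$,

$$V^{-1/2}MV^{-1/2}=J-\mu-Sz-\mathrm iS\theta E+O(1/\mu).$$

Take the Schur complement of the middle entry and divide it by $S$. Its determinant converges locally uniformly to

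$$(1-\nu_0-\mathrm i\theta-z)(\nu_0-z)-\nu_0(1-\nu_0)=z^2-(1-\mathrm i\theta)z-\mathrm i\nu_0\theta .$$

By Hurwitz's theorem and Theorem 1(a), $\omega_2$ and $\omega_3$ have the form

$$s\sqrt\mu+\frac{sS}{2\sqrt\mu}\big(z+o(1)\big),$$

where $z$ runs over the two roots of this polynomial. The root with the smaller real part gives $\omega_2$.

For small $\theta$ this root is

$$z=-\mathrm i\nu_0\theta+\nu_0(1-\nu_0)\theta^2+\mathrm i\nu_0(1-\nu_0)(1-2\nu_0)\theta^3+O(\theta^4).$$

Therefore, as $\tau\to0$,

$$\frac{\operatorname{Re}\omega_2}{\omega_2^0}-1\asymp\frac{\theta^2}\mu\asymp\frac{\varepsilon^2}{g_2},\qquad \frac{-\operatorname{Im}\omega_2}{\gamma_2}\to1-(1-\nu_0)(1-2\nu_0)\theta^2+O(\theta^3).$$

Since $\theta^2\asymp\varepsilon^2/g_2^2$, both bounds in (4) are attained.

As $\theta\to\infty$, the roots are $\nu_0+o(1)$ and $1-\nu_0-\mathrm i\theta+o(1)$. The first gives $\omega_2$, because $\nu_0<\frac12$. So $\lim_{\tau\to0}(-\operatorname{Im}\omega_2/\gamma_2)=-\operatorname{Im}z/(\nu_0\theta)$ tends to $0$ as $\theta\to\infty$. ∎

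## References

1. H. Ammari, B. Fitzpatrick, D. Gontier, H. Lee, H. Zhang, *Minnaert resonances for acoustic waves in bubbly media*, Ann. Inst. H. Poincaré C 35 (2018), 1975–1998.
2. H. Ammari, B. Davies, E. O. Hiltunen, *Functional analytic methods for discrete approximations of subwavelength resonator systems*, arXiv:2106.12301.
3. H. Ammari, B. Li, P. Liu, Y. Shao, A. Uhlmann, *Frequency-dependent capacitance matrix formulation for Fabry–Pérot resonances in two and three dimensional systems*, arXiv:2605.27572.
4. H. Ammari, B. Miao, J. Qiu, *Resolvent convergence and patch approximation for subwavelength guided modes in non-periodic systems of high-contrast resonators*, arXiv:2605.30951.
5. D. Colton, R. Kress, *Inverse Acoustic and Electromagnetic Scattering Theory*, Springer.
6. Y. Deng, L. Kong, H. Li, H. Liu, L. Zhu, *Mathematical theory on multi-layer high contrast acoustic subwavelength resonators*, arXiv:2411.08938.
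7. Y. Deng, L. Kong, Y. Liu, L. Zhu, *Mathematical analysis of subwavelength resonant acoustic scattering in multi-layered high-contrast structures*, arXiv:2504.05619.
8. F. Feppon, H. Ammari, *Modal decompositions and point scatterer approximations near the Minnaert resonance frequencies*, Stud. Appl. Math. 149 (2022).
9. F. Feppon, H. Ammari, *Subwavelength resonant acoustic scattering in fast time-modulated media*, J. Math. Pures Appl. (2024).
10. Y. Huang, B. Li, P. Liu, Y. Shao, *Resonance analysis of one-dimensional acoustic media: a propagation matrix approach*, arXiv:2512.01734.
11. L. Kong, *On subwavelength guided seismic waves in Matryoshka-type elastic media with ring defects*, arXiv:2607.09147.
12. L. Li, M. Sini, *High contrast transmission and Fabry–Pérot-type resonances*, arXiv:2510.19096.
13. A. Mantile, A. Posilicano, *Resolvent, spectrum and resonances for the acoustic operator with piecewise constant coefficients*, arXiv:2601.17522.
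14. A. Martinez, T. Ramond, J. Sjöstrand, *Resonances for non-analytic potentials*, arXiv:0805.1596.
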